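\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\bdd}{\partial}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{The number of disjoint compressing disks for a thin sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a thin sphere for an unsplit link in thin position, and suppose that exactly $n\geq 1$ smaller widths occur among the thin spheres. Tomova showed that $P$ has at most $n$ disjoint nonparallel irreducible compressing disks on a given side. We remove the irreducibility hypothesis and find the optimal bound: $P$ has at most $2n-1$ disjoint nonparallel compressing disks on each side and $4n-2$ in all. For every $n$ there are knots that attain these bounds and Tomova's simultaneously. The case $n=1$ shows that a thin sphere of second lowest width can be strongly compressible, contrary to a published statement.
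\end{abstract}
\maketitle

\section{Introduction}

A height function on $S^3$ sweeps across a link $L$ by level spheres, and $L$ is in thin position when these spheres meet it as little as possible in total. The thin spheres are those with a maximum of $L$ immediately below and a minimum immediately above. List their distinct widths as $w_0<w_1<\cdots$. Thompson \cite{Th} showed that a knot in thin position with a thin sphere has an essential meridional planar surface in its complement, and Wu \cite{Wu} showed that a thin sphere of width $w_0$ is incompressible. Tomova \cite{To} extended Wu's theorem: a thin sphere of width $w_n$ has at most $n$ disjoint nonparallel \emph{irreducible} compressing disks on a given side. Examples have been harder to find, because one has to prove that a given embedding is thin. Blair and Zupan \cite{BZ} produced knots, assembled from three tangles, that admit a thin position with a compressible thin sphere. We know of no earlier example of a thin sphere with two disjoint nonparallel compressing disks.

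In this paper we find the optimal bound. For $n\geq1$, a thin sphere of width $w_n$ has at most $2n-1$ disjoint nonparallel compressing disks of any kind on each side, and so at most $4n-2$ in all (Corollary \ref{cor:bound}). This follows quickly from the ideas of Wu and Tomova. Our main result is that for every $n$ these bounds and Tomova's are attained by a single thin sphere of a knot. More generally, the numbers of pieces into which the two sides can be split are independent, and every value that the bound allows occurs (Theorem \ref{thm:main}). In the last section we deduce that a thin sphere of width $w_1$ can be strongly compressible. The opposite is asserted in \cite{To}, and we identify the case omitted there. We also give knots for which every thin position has a compressible thin sphere.

The knots are built from complicated braids arranged along a tree. Knots made of braid boxes have been used to study width in \cite{ST,BT,BZ}, and trees of tangles appear in the work of Heath and Kobayashi \cite{HK} and of He and Taylor \cite{HT}. We compute the width in two steps. The first is a sweep-out argument in the tradition of Bachman and Schleimer \cite{BS} and Johnson and Tomova \cite{JT}. The second takes place in a covering space and is modelled on the bounded cancellation lemma for free groups \cite{Co}. Together they reduce the problem to a combinatorial one. Results of \cite{To} are numbered as in the 2004 arXiv version.

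\section{Thin position}

We recall the definitions, which go back to Gabai \cite{Ga}. A \emph{height function} for $L\subset S^3$ is a Morse function $h$ on $S^3$ with two critical points, neither on $L$, such that $h|L$ is Morse with distinct critical values. For regular $t$, the \emph{level sphere} $S_t=h^{-1}(t)$ has \emph{width} $w(S_t)=|S_t\cap L|$. Take one level sphere between each two consecutive critical values of $h|L$; the sum of their widths is $w(L,h)$. The link is in \emph{thin position} if $h$ minimizes this sum. It is equivalent to fix $h$ and isotope $L$. A level sphere is \emph{thin} if the nearest critical point of $h|L$ below it is a maximum and the nearest above it is a minimum, and \emph{thick} if the reverse holds. When counting level spheres we identify those with no critical point between them.

A critical level meets $L$ in the mean of the widths just above and just below it, so
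\begin{equation}\label{eq:width}
w(L,h)=\sum_c |L\cap h^{-1}(h(c))|,
\end{equation}
where $c$ runs over the critical points of $h|L$. Exchanging the heights of two consecutive critical points lowers the width by $4$ if a maximum moves below a minimum, and does not change it if the two have the same type.

Let $S$ be a sphere transverse to $L$, and call the points of $S\cap L$ \emph{punctures}. A simple closed curve in $S-L$ is \emph{trivial} if it bounds an unpunctured disk in $S$. It is \emph{inessential} if it bounds a disk with at most one puncture, and \emph{essential} otherwise. A \emph{compressing disk} for $S$ is a disk $D\subset S^3-L$ such that $D\cap S=\bdd D$ is nontrivial. Its boundary is then essential, since a curve around one puncture links $L$. Two disjoint compressing disks are \emph{parallel} if, together with an annulus in $S$, they bound a ball that misses $L$. A level sphere is \emph{strongly compressible} if it has disjoint compressing disks on opposite sides, and \emph{weakly incompressible} otherwise.

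\begin{lemma}[{\cite[Lemma 2]{Wu}, \cite[Lemma 3.2]{To}}]\label{lem:Wu}
Let $D$ be a compressing disk above a level sphere $P$, and let $\alpha$ and $\beta$ be the parts of $L$ above $P$ on the two sides of $D$. There is an isotopy of $L$, fixed below $P$, at the end of which each point of $L$ has its original height and $\alpha$ and $\beta$ are separated by the vertical annulus over $\bdd D$.
\end{lemma}

After this isotopy the critical points of $\alpha$ can be pushed up or down past those of $\beta$, as long as each of the two sets keeps its own order.

\section{Bound on the number of disjoint compressing disks}

In this section $L$ is an unsplit link in thin position and $P=S_0$ is a thin sphere. We work above $P$; everything holds symmetrically below it. The first lemma is due to Wu and Tomova (see \cite[Section 4]{To}), and we include a short proof.

\begin{lemma}\label{lem:top}
Let $D$, $\alpha$ and $\beta$ be as in Lemma \ref{lem:Wu}, labelled so that the greatest height $t^*$ on $\alpha$ is less than the greatest height on $\beta$. The level sphere $A$ just above $t^*$ is thin, and $w(A)<w(S_t)$ for all regular $t\in[0,t^*)$.
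\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Wu}. Since $L$ is unsplit, $\alpha$ meets every level in $[0,t^*)$. Choose a regular $s\in[0,t^*)$ that minimizes $|S_s\cap\beta|$, and push the critical points of $\alpha$ above $s$ down to just above $s$. No term of \eqref{eq:width} increases, and the term of any critical point of $\beta$ with height in $(s,t^*)$ decreases. So there is no such critical point, and
\[
w(A)=|S_s\cap\beta|\leq|S_t\cap\beta|<w(S_t).
\]

Return to the original heights. The first critical point above $P$ is a minimum. If $\alpha$ had no minimum, pushing all its maxima below this point would lower the width. So let $\mu$ be the highest minimum of $\alpha$, and let $c$ be the lowest critical point of $\beta$ above $\mu$. If $c$ were a maximum, pushing it just below $\mu$ would lower the width. Thus $c$ is a minimum. If $h(c)<t^*$, we could lower the width by pushing the maxima of $\alpha$ that lie above $c$ below it. Hence $c$ is the first critical point above $A$, and $A$ is thin.
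\end{proof}

\begin{defin}
The \emph{upper rank} $r^+(P)$ is the largest $m$ such that some family of disjoint compressing disks cuts the ball above $P$ into regions of which $m+1$ meet $L$. The \emph{lower rank} $r^-(P)$ is defined in the same way below $P$.
\end{defin}

Following \cite{To}, call a thin sphere above $P$ \emph{potentially alternating} if its width is less than that of $P$ and of every thin sphere in between. If $w(P)=w_n$, there are at most $n$ of these.

\begin{theorem}\label{thm:bound}
There are at least $r^+(P)$ potentially alternating spheres above $P$. A nonempty family of disjoint nonparallel compressing disks above $P$ has at most $2r^+(P)-1$ members.
\end{theorem}

\begin{proof}
Take a family of disjoint compressing disks above $P$. Let $\alpha_0,\dots,\alpha_m$ be the nonempty intersections of $L$ with the complementary regions, in order of increasing greatest height. Band together the disks on the frontier of the region containing $\alpha_j$, using arcs of $P-L$ in that region. This gives one disk that separates $\alpha_j$ from all the other $\alpha_i$. It is a compressing disk because $L$ is unsplit. By Lemma \ref{lem:top}, for each $j<m$ the level sphere just above $\alpha_j$ is potentially alternating. These $m$ spheres are distinct, which proves the first statement.

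Now suppose that the family is nonempty and that no two of its disks are parallel. In the dual tree, a region that misses $L$ has valence at least $3$. If there are $u$ such regions, the tree has $m+u$ edges and $2(m+u)\geq(m+1)+3u$. Thus $u\leq m-1$ and $m+u\leq 2m-1$.
\end{proof}

\begin{corollary}\label{cor:bound}
If $w(P)=w_n$, then $r^{\pm}(P)\leq n$. For $n\geq1$, a family of disjoint nonparallel compressing disks for $P$ has at most $2n-1$ members on each side and at most $4n-2$ in all.
\end{corollary}

\section{Words and their widths}

To show that an embedding is thin we need lower bounds for width. Fix $k$ level spheres for a knot $K$, and number them $1,\dots,k$ from the bottom. A path transverse to them spells a \emph{word}. This is the list of its crossings, or \emph{steps}, each recorded by its level and its direction. Thus a word is a walk in the linear graph dual to the spheres. A closed path spells a cyclic word. A \emph{run} is a maximal string of consecutive steps in the same direction, and a word is \emph{monotone} if it is a single run. A \emph{backtrack} is a pair of consecutive steps at the same level.

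For a cyclic word $\kappa$, let $f_i=f_i(\kappa)$ be the number of steps at level $i$. Let $\nu_i$ be the number of runs containing both level $i$ and level $i+1$, so that $\nu_0=\nu_k=0$. Put
\[
W(\kappa)=\frac12\sum_i f_i^2-\frac12\sum_i\nu_i^2 .
\]
The levels common to two runs form an interval, so
\begin{equation}\label{eq:runs}
2W(\kappa)=\#\{\text{ordered pairs of runs with a level in common}\},
\end{equation}
where a run may be paired with itself. If the chosen spheres are exactly the thick spheres and $\kappa$ is the word of $K$, then $W(\kappa)=w(K,h)$. This is the usual formula for width in terms of thick and thin spheres \cite{SS}.

\begin{lemma}\label{lem:words}
\textup{(a)} If $K$ spells $\kappa$, then $w(K,h)\geq W(\kappa)$.

\textup{(b)} Deleting a backtrack at level $i$ from a cyclic word lowers $W$ by at least $0$ and at most $2f_i$.
\end{lemma}

\begin{proof}
The slab directly above level $i$ contains $\nu_i$ arcs of $K$ that cross it and $(f_i-\nu_i)/2$ arcs with both ends on level $i$. Order the highest points of the latter arcs from the top down. The $j$th of these points contributes at least $\nu_i+2j-1$ to \eqref{eq:width}, so together they contribute at least $(f_i^2-\nu_i^2)/4$. In the same way, the lowest points of the arcs in the slab below with both ends on level $i$ contribute at least $(f_i^2-\nu_{i-1}^2)/4$. Summing over $i$ gives (a).

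Deleting a backtrack at level $i$ lowers $f_i$ by $2$. Either nothing else changes, or one number $\nu\in\{\nu_{i-1},\nu_i\}$ also drops by $2$. So $W$ drops by $2f_i-2$ or by $2(f_i-\nu)$, and $\nu\leq f_i$.
\end{proof}

Taking $k=1$ in (a) shows that every level sphere has width at most $\sqrt{2w(K,h)}$.

\section{A family of knots}\label{sec:knots}

Fix integers $0\leq q\leq p\leq n$ and put $a=2n^2+n+1$. Let $G$ be the directed tree with the $k=n+q+2$ vertices
\begin{equation}\label{eq:order}
X_q,\ \dots,\ X_1,\ X_0,\ Y_0,\ Y_1,\ \dots,\ Y_n
\end{equation}
and the following weighted edges:
\[
\begin{array}{lll}
e\colon X_0\to Y_0, & & \text{of weight } a;\\
x_j\colon X_j\to Y_0, & 1\leq j\leq q, & \text{of weight } 1;\\
y_j\colon X_0\to Y_j, & 1\leq j\leq p, & \text{of weight } 1;\\
z_j\colon Y_{j-1}\to Y_j, & p<j\leq n, & \text{of weight } j.
\end{array}
\]
Give each vertex weight $1$. A \emph{cell} is a vertex or an edge, and $m_\tau$ denotes the weight of the cell $\tau$. The construction also depends on a large even integer $N$ and a large integer $d$, which are specified in \eqref{eq:constants}.

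The \emph{distance} of a bridge sphere is the distance, in the curve graph of the punctured sphere, between the sets of curves that bound compressing disks on its two sides. Johnson and Moriah \cite[Theorem 1.1]{JM} consider $2b$-plats, $b\geq3$, whose braids consist of $r-1$ full staggered rows of twist regions, each region having at least three half twists. They prove that the distance of such a plat is $\lceil r/(2(b-2))\rceil$. Take $r$ large and even, and put three or four half twists in each region as needed. This gives plats of distance at least $d$ whose braids induce any prescribed permutation.

For each vertex $v$ take such a plat on $s_v=N(1+\sum m_\tau)$ strings, the sum being over the edges at $v$. Call its minima \emph{cups} and its maxima \emph{caps}. Place the plats in $\mathbb{R}^3$ in disjoint ranges of heights, in the order \eqref{eq:order} from bottom to top. For each edge $\tau\colon u\to v$, discard $Nm_\tau/2$ consecutive caps of $u$ and as many consecutive cups of $v$, and join the free ends by a bundle of $Nm_\tau$ vertical arcs.

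The horizontal positions are as follows. Take disjoint congruent round disks $\xi_1,\dots,\xi_q,\eta_0,\eta_1,\dots,\eta_p$ in a row in the horizontal plane.
\begin{itemize}
\item For $j\geq1$, the plat $X_j$ and the bundle $x_j$ lie over $\xi_j$.
\item For $1\leq j\leq p$, the plat $Y_j$ and the bundle $y_j$ lie over $\eta_j$.
\item For $j>p$, the plat $Y_j$ and the bundle $z_j$ lie over $\eta_p$.
\item The bundle $e$ lies over $\eta_0$. The plat $X_0$ lies over the convex hull of $\eta_0\cup\dots\cup\eta_p$, and $Y_0$ lies over the convex hull of $\xi_1\cup\dots\cup\xi_q\cup\eta_0$.
\end{itemize}

We choose the permutations so that every string of every braid has at least one end on a remaining cup or cap. Exactly $N$ strings of each braid then run from a cup to a cap. Among such choices take one for which the resulting link $K$ has the fewest components. If two caps of one plat lay on different components, exchanging an endpoint of one with an endpoint of the other would merge those components. The same is true of cups. So each plat lies on a single component, and $K$ is a knot because $G$ is connected. We call this embedding the \emph{standard position} of $K$.

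In the standard position there is one thick sphere through each plat and one thin sphere between each two consecutive plats. The critical points cut $K$ into \emph{strands}, and there are $Nm_\tau$ strands of each \emph{type} $\tau$. A strand of type $v$ stays in the plat $v$. A strand of type $\tau\colon u\to v$ runs from a cup of $u$ to a cap of $v$. By \eqref{eq:runs} the width of the standard position is $N^2Q_0$, where $Q_0=\frac12\sum m_\tau m_{\tau'}$ is summed over the ordered pairs of cells whose strands meet a common thick sphere.

Say that two cells \emph{touch} if they have a vertex in common. In particular, a cell touches itself and an edge touches its endpoints. Let $Q_*=\frac12\sum m_\tau m_{\tau'}$, summed over the ordered pairs that touch. The unordered pairs that are counted in $Q_0$ but do not touch are $\{x_j,X_i\}$ and $\{y_j,Y_i\}$ for $0\leq i<j$, and all the pairs $\{x_i,y_j\}$. Hence
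\begin{equation}\label{eq:excess}
Q_0-Q_*=\binom{q+1}{2}+\binom{p+1}{2}+pq\leq 2n^2+n<a.
\end{equation}
The number $Q_0$ depends only on $G$. We now fix an even $N$ and the remaining constants so that
\begin{equation}\label{eq:constants}
N>32kQ_0,\qquad f=\lfloor N\sqrt{2Q_0}\rfloor,\qquad \ell=k(2f+2)+1,\qquad d=4\ell.
\end{equation}

The plats and bundles lie in a thickened copy of $G$, which is a ball. The cross-sections of the bundles extend, by disjoint disks in the complementary ball, to disjoint spheres $F_\tau$, one for each edge. These cut $S^3$ into pieces $M_v$. The pair $(M_v,K\cap M_v)$ is obtained from the plat $v$ in $S^3$ by removing one open ball around the tips of each discarded group of cups or caps. It therefore contains the bridge sphere $\Sigma_v$ of the plat. Let $\DD^0$ and $\DD^1$ be the sets of curves on $\Sigma_v$ that bound compressing disks in $M_v$ on the side of the cups and on the side of the caps, respectively. These are subsets of the disk sets of the plat, so they are at distance at least $d$.

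Each side of $\Sigma_v$ in $M_v$ has a \emph{spine}. It consists of the spheres $F_\tau$ on that side and a star-shaped graph, with one leg ending on each such sphere away from $K$ and one leg ending on each cup or cap. The complement of thin neighborhoods of the two spines is a product $\Sigma_v\times[0,1]$ in which $K$ is vertical. When $v$ is fixed we write $\Sigma^r$ for $\Sigma_v\times\{r\}$. For $i=0,1$, the meridians of the legs on $\Sigma^i$ belong to $\DD^i$.

The next lemma is a case of the version of Haken's lemma in \cite{HS}.

\begin{lemma}\label{lem:incompressible}
The spheres $F_\tau$ are incompressible.
\end{lemma}

\begin{proof}
Otherwise an innermost disk argument gives a compressing disk $D$ for some $F_\tau$ that lies in a single $M_v$, say with $F_\tau$ on the side of the cups. We may assume that $D$ meets the neighborhoods of the spines in a collar of $\bdd D$ and in meridian disks of legs, and that its tangencies with the spheres $\Sigma^r$ are nondegenerate and occur one at a time.

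The surface $F_\tau-K$ is $\pi_1$-injective in the complement of $K$ on its side of $\Sigma^r$ in $M_v$. So each transverse intersection $D\cap\Sigma^r$ contains a curve that is nontrivial in $\Sigma^r$. Such a curve that is innermost on $D$ lies in $\DD^0\cup\DD^1$. For $r=1$ it lies in $\DD^1$. The curves just before and just after a tangency can be made disjoint in $\Sigma_v$, and $d\geq2$, so $D\cap\Sigma^r$ contains a curve of $\DD^1$ for every transverse $r$. But every curve of $D\cap\Sigma^0$ is disjoint from some meridian of a leg, which lies in $\DD^0$. This contradicts $d\geq2$.
\end{proof}

\section{Choosing one level sphere for each plat}

From now on $h$ is an arbitrary height function for $K$ with $w(K,h)\leq N^2Q_0$. All its level spheres have width at most $f$. We are free to perturb $h$ slightly. The words cup, cap and strand continue to refer to the standard position. We say that a level sphere \emph{cuts} a copy $\Sigma^r$ of $\Sigma_v$ if it meets $\Sigma^r$ transversely, away from the punctures, and some curve of intersection is essential in $\Sigma^r$.

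\begin{lemma}\label{lem:samples}
For each $v$ there are $2\ell$ of the spheres $\Sigma^r$ such that each of them is cut by some level sphere, while a level sphere in general position cuts at most $2f+2$ of them.
\end{lemma}

\begin{proof}
Let $\gamma(r)$ be the set of isotopy classes of essential curves in which level spheres cut $\Sigma^r$. These curves are pairwise disjoint. Each spine has a leg that, after a perturbation, crosses some level sphere transversely. So if the neighborhoods of the spines are thin enough, $\gamma(0)$ meets $\DD^0$ and $\gamma(1)$ meets $\DD^1$.

Perturb $h$ so that the family $h|\Sigma^r$ is generic. Each $h|\Sigma^r$ then has finitely many critical points, all nondegenerate or of birth-death type, and in each level the number of critical points plus the number of punctures is at most two. Suitable regular levels therefore divide $\Sigma^r-K$ into pieces of Euler characteristic at least $-2$. If all their curves were inessential, one piece would have Euler characteristic at most $2-s_v<-2$. Thus $\gamma(r)\neq\emptyset$ for all $r$. Transverse intersections persist, so
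\begin{equation}\label{eq:persist}
\gamma(r)\subset\gamma(r')\quad\text{for all $r'$ close enough to $r$.}
\end{equation}

Let $J_i$ be the set of $r$ for which $\gamma(r)$ meets $\DD^i$. The sets $J_0$ and $J_1$ are open and disjoint. Put $r_1=\inf J_1$ and $r_0=\sup(J_0\cap[0,r_1])$, so that $[r_0,r_1]$ misses $J_0\cup J_1$. Let $\delta(r)$ be the distance from $\DD^0$ to $\gamma(r)$. By \eqref{eq:persist}, $\delta$ changes locally by at most one, $\delta(r_0)=1$, and $\delta(r_1)\geq d-1$. We can therefore choose $2\ell$ values of $r$ in $[r_0,r_1]$ at which $\delta$ equals $1,3,\dots,4\ell-1$. Call the corresponding spheres \emph{samples}. Different samples have no class of $\gamma$ in common.

Let $S$ be a level sphere in general position. A curve of intersection with a sample that is trivial in $S$ is also trivial in the sample. Indeed, a counterexample that is innermost on $S$ bounds a compressing disk for the sample. By Lemma \ref{lem:incompressible} it bounds one in $M_v$, so it lies in $\DD^0\cup\DD^1$, which we have excluded.

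Let $c\subset S$ be an essential curve of a sample other than the two outermost ones. We claim that any intersection curve $c'$ that is parallel to $c$ in $S-K$ lies on the same sample and is essential there. By induction we may assume that the annulus between $c$ and $c'$ meets the samples, in its interior, only in trivial curves. Replace the disks bounded by the outermost of these with unpunctured disks in the samples. This gives a homotopy from $c$ to $c'$ that misses $K$ and stays in the product region between two consecutive samples. So $c$ and $c'$ are isotopic as curves of $\Sigma_v-K$. The sets $\gamma$ are disjoint, and the claim follows.

A sphere with at most $f$ punctures contains at most $2f$ disjoint, pairwise nonparallel, nontrivial curves. Hence $S$ cuts at most $2f$ samples besides the two outermost.
\end{proof}

A \emph{core} of a sphere $T$ transverse to $K$ is a compact subsurface $Z\subset T-K$ whose complement consists of open disks with disjoint closures, each containing at most one puncture. A core is connected.

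\begin{lemma}\label{lem:cores}
There are distinct level spheres $S_{t_v}$, one for each vertex $v$, and for each $v$ two of the spheres $\Sigma^r\subset M_v$, each with a chosen core, such that
\begin{enumerate}
\item all $2k$ cores are disjoint from all $k$ level spheres;
\item the two cores in $M_v$ lie on opposite sides of $S_{t_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each sample assign a height at which it is cut. We may take these heights to be distinct. Choose distinct generic values $t_v$ so that $\ell$ of the heights assigned in $M_v$ are less than $t_v$ and $\ell$ are greater. Together the $k$ spheres $S_{t_u}$ cut at most $k(2f+2)<\ell$ samples in $M_v$. So each of the two groups contains a sample $T$ that none of them cuts.

The curves in which the spheres $S_{t_u}$ meet $T$ bound disks with at most one puncture, and any two of these disks are nested or disjoint. Hence $T$ has a core that misses all the $S_{t_u}$. Every essential curve of $T$ meets this core, so the core has a point at the height assigned to $T$. As the core is connected, (2) follows.
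\end{proof}

Call the two spheres in $M_v$ by the names $T_v^0$ and $T_v^1$, where $T_v^0$ is the one closer to the cups. We do not know which of their cores is the higher. All words below are taken with respect to the spheres $S_{t_v}$, and we refer to the level of $S_{t_v}$ as \emph{the level of $v$}.

\section{Lifting the knot to a tree}

Let $U$ be the complement in $S^3$ of the $2k$ cores. It contains $K$ and the spheres $S_{t_v}$. Let $\tilde U$ be its universal cover and $\Gamma$ the group of deck transformations. We use two trees on which $\Gamma$ acts.

The first, $\Lambda$, is dual to the lifts of the spheres $S_{t_v}$. Each of its edges has a level and an upward direction, so an edge path in $\Lambda$ spells a word. Since spheres are simply connected, $\Gamma$ acts freely and transitively on the edges of each level.

The spheres $T_v^i$ cut $S^3$ into simply connected open sets, which we call \emph{chambers}, and they meet $U$ in open disks. The second tree, $\Delta$, is dual to the lifts of these disks. Its vertices are the lifts of chambers. Each disk meets $K$ at most once. Therefore each component $\tilde K$ of the preimage of $K$ traces an embedded line in $\Delta$, and different components have no edge of $\Delta$ in common.

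Let $\tilde C$ be a lift of a chamber $C$, and let $T$ be a boundary sphere of $C$. The points of $C$ near the core of $T$ form a connected set that misses the spheres $S_{t_v}$. The lift of this set to $\tilde C$ determines a vertex $x(\tilde C,T)$ of $\Lambda$. If $\tilde C$ and $\tilde C'$ meet along a lift of a disk of $T$, then $x(\tilde C,T)=x(\tilde C',T)$, because we can pass through the disk near its boundary.

The spheres $T_v^i$ cut $K$ into arcs. To a lifted arc that runs through $\tilde C$ from $T$ to $T'$ we assign the geodesic of $\Lambda$ from $x(\tilde C,T)$ to $x(\tilde C,T')$. The word of this geodesic depends only on $T$ and $T'$. There are three kinds of arcs.
\begin{itemize}
\item An arc containing a cup or a cap has $T=T'$, and its geodesic is a point.
\item For each vertex $v$ there are $s_v$ arcs from $T_v^0$ to $T_v^1$. Call their word $\sigma_v$. By Lemma \ref{lem:cores}(2), it contains a step at the level of $v$.
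\item For each edge $\tau\colon u\to v$ there are $Nm_\tau$ arcs from $T_u^1$ to $T_v^0$. Call their word $\sigma_\tau$. It may be empty.
\end{itemize}
A strand of type $\tau$, read from cup to cap, thus receives a word $\lambda_\tau$, where
\[
\lambda_v=\sigma_v\quad\text{for a vertex }v,\qquad
\lambda_\tau=\sigma_u\sigma_\tau\sigma_v\quad\text{for an edge }\tau\colon u\to v.
\]
Let $\omega(\tau,\tau')$ be the number of pairs consisting of a run of $\lambda_\tau$ and a run of $\lambda_{\tau'}$ that have a level in common, and put
\[
Q=\frac12\sum_{\tau,\tau'}m_\tau m_{\tau'}\,\omega(\tau,\tau').
\]

\begin{lemma}\label{lem:cancel}
We have $w(K,h)\geq N^2Q-16kQ_0N$. If every $\lambda_\tau$ is monotone, then $w(K,h)\geq N^2Q$.
\end{lemma}

\begin{proof}
The geodesics assigned to the arcs of a lift $\tilde K$ join up to form a path $\Pi(\tilde K)$ in $\Lambda$. This path is periodic under a generator $g$ of the stabilizer of $\tilde K$. One period spells a cyclic word $\lambda$ made of $Nm_\tau$ copies of each $\lambda_\tau$, read forward or backward. At each cup and each cap a step is followed by its reverse, so the runs of $\lambda$ are exactly the runs of these copies. By \eqref{eq:runs}, $W(\lambda)=N^2Q$.

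The lift $\tilde K$ itself traces another $g$-periodic path in $\Lambda$, which spells the word $\kappa$ of $K$. Whenever a periodic path crosses an edge and immediately recrosses it, we can delete these two steps together with their $g$-translates. This deletes a backtrack from its cyclic word. The process ends at the axis of $g$, or at a constant path if $g$ fixes a vertex. So $\kappa$ and $\lambda$ reduce to the same cyclic word $\rho$, and Lemma \ref{lem:words} gives
\begin{equation}\label{eq:chain}
w(K,h)\geq W(\kappa)\geq W(\rho),\qquad f_i(\rho)\leq f_i(\kappa)\leq f.
\end{equation}

Suppose first that every $\lambda_\tau$ is monotone. Then no deletion is possible in $\Pi(\tilde K)$ within a strand. Now consider a cup or cap of the plat $v$. The lifted arcs before and after it lie in two lifts of the chamber between $T_v^0$ and $T_v^1$, and these lifts are different because $\tilde K$ is embedded in $\Delta$. So they are $\tilde C$ and $g'\tilde C$ for some $g'\neq1$. If $\epsilon$ is the last edge crossed before the cup or cap, the first edge crossed after it is $g'\epsilon$, and $g'\epsilon\neq\epsilon$ since the action on edges is free. Thus no deletion is possible at all. Hence $\rho=\lambda$, which proves the second statement.

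In general we must count the deletions. Fix an edge $\epsilon$ of level $i$. Since $\Gamma$ acts freely and transitively on the edges of this level, the paths $\Pi(\tilde K)$, for all lifts $\tilde K$ together, cross $\epsilon$ exactly $f_i(\lambda)$ times. For the same reason their reductions cross it $f_i(\rho)$ times. A reduced path crosses $\epsilon$ at most once, and deletions preserve the parity of the number of crossings. Along each $\Pi(\tilde K)$, pair the first crossing of $\epsilon$ with the second, the third with the fourth, and so on. The total number of pairs is then $(f_i(\lambda)-f_i(\rho))/2$.

Each crossing belongs to the geodesic of a lifted arc. Let $\mathcal{C}$ be the set of lifted chambers that contain these arcs. In any such chamber at least $N$ lifted arcs are assigned the same geodesic through $\epsilon$, up to direction. So $|\mathcal{C}|\leq f_i(\lambda)/N$.

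The two crossings of a pair belong to different arcs, since a geodesic crosses $\epsilon$ only once. The part of $\tilde K$ between these arcs traces a nonconstant path in $\Delta$ joining two members of $\mathcal{C}$. The paths obtained from different pairs have no edge in common. Form the graph with vertex set $\mathcal{C}$ and one edge for each pair. A cycle in this graph would give a nonconstant closed walk in the tree $\Delta$ with no repeated edge, which is impossible. The graph is therefore a forest, and
\[
\tfrac12\bigl(f_i(\lambda)-f_i(\rho)\bigr)\leq|\mathcal{C}|\leq f_i(\lambda)/N .
\]
Since $N\geq4$, this and \eqref{eq:chain} give $f_i(\lambda)\leq2f$. So at most $2kf/N$ backtracks are deleted in passing from $\lambda$ to $\rho$. By Lemma \ref{lem:words}(b), each deletion lowers $W$ by at most $4f$. Hence
\[
W(\lambda)-W(\rho)\leq 8kf^2/N\leq16kQ_0N,
\]
and the first statement follows from \eqref{eq:chain}.
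\end{proof}

\section{Knots that attain the bound}

It remains to minimize $Q$.

\begin{lemma}\label{lem:minimize}
We have $Q\geq Q_0$. If $Q=Q_0$, then every $\lambda_\tau$ is monotone.
\end{lemma}

\begin{proof}
Let $\omega_*(\tau,\tau')$ be $1$ if $\tau$ and $\tau'$ touch and $0$ otherwise. The word of a cell contains the levels of its vertices, so $\omega\geq\omega_*$. Suppose that $Q\leq Q_0$. By \eqref{eq:excess},
\begin{equation}\label{eq:small}
\frac12\sum_{\tau,\tau'}m_\tau m_{\tau'}\bigl(\omega(\tau,\tau')-\omega_*(\tau,\tau')\bigr)
\leq\binom{q+1}{2}+\binom{p+1}{2}+pq<a.
\end{equation}
As $m_e=a$, it follows that $\omega(e,\tau)=\omega_*(e,\tau)$ for every $\tau\neq e$. It also follows that $\lambda_e$ is monotone, because two consecutive runs share a level and would make $\omega(e,e)\geq4$. Replacing $h$ by $-h$ if necessary, we may assume that $\lambda_e$ ascends. It contains the level of no vertex $v$ other than $X_0$ and $Y_0$, since $\omega(e,v)=0$. So the level of $Y_0$ lies directly above that of $X_0$, and each of $\sigma_{X_0}$ and $\sigma_{Y_0}$ is a single ascending step.

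The word $\lambda_{x_j}$ contains the level of $X_j$ and ends by ascending through the level of $Y_0$. If the level of $X_j$ were the higher, this word would also have to descend through the level of $Y_0$, giving $\omega(e,x_j)\geq2$. So for $1\leq j\leq q$ the level of $X_j$ is below that of $X_0$, and $\lambda_{x_j}$ contains every level from that of $X_j$ to that of $Y_0$. In the same way, for $1\leq j\leq p$ the level of $Y_j$ is above that of $Y_0$, and $\lambda_{y_j}$ contains every level from that of $X_0$ to that of $Y_j$.

Now take any two of $X_0,\dots,X_q$, and let $X_j$ have the lower level and $X_i$ the higher. Then $j\geq1$ and $\omega(x_j,X_i)\geq1$, although $x_j$ and $X_i$ do not touch. This gives $\binom{q+1}{2}$ unordered pairs of cells with $\omega>\omega_*$. The vertices $Y_0,\dots,Y_p$ give $\binom{p+1}{2}$ more, and the pairs $\{x_i,y_j\}$ give $pq$ more. These pairs already account for the whole of the bound in \eqref{eq:small}. Therefore $Q=Q_0$, and $\omega=\omega_*$ on all other pairs. In particular $\omega(\tau,\tau)=1$ for every $\tau$, so $\lambda_\tau$ is monotone.
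\end{proof}

\begin{theorem}\label{thm:thin}
The standard position of $K$ is a thin position.
\end{theorem}

\begin{proof}
Let $w(K,h)\leq N^2Q_0$. Both $2Q$ and $2Q_0$ are integers. So if $Q>Q_0$, then Lemma \ref{lem:cancel} and \eqref{eq:constants} give
\[
w(K,h)\geq N^2Q_0+\tfrac12N^2-16kQ_0N>N^2Q_0,
\]
a contradiction. By Lemma \ref{lem:minimize}, $Q=Q_0$ and every $\lambda_\tau$ is monotone. The second statement of Lemma \ref{lem:cancel} now gives $w(K,h)\geq N^2Q_0$.
\end{proof}

We recall Tomova's definition of irreducibility. A compressing disk $D$ divides its side of a thin sphere $P$ into two balls. The \emph{short ball} is the one in which the link reaches less far from $P$. The disk $D$ is \emph{reducible} if the short ball contains a disk that misses the link and is bounded by an arc of $D$ and an essential arc of the punctured disk in which the short ball meets $P$. Otherwise $D$ is \emph{irreducible}.

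\begin{theorem}\label{thm:main}
Let $0\leq p,q\leq n$. There are infinitely many knots with a thin position containing a thin sphere $P$ such that
\begin{enumerate}
\item $w(P)=w_n$, $r^+(P)=p$ and $r^-(P)=q$;
\item $P$ has a family of pairwise disjoint, nonparallel compressing disks, of which $\max(2p-1,0)$ lie above $P$ and $\max(2q-1,0)$ lie below;
\item this family includes $p$ irreducible disks above $P$ and $q$ below.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $q\leq p$, since we can turn the knot upside down. Take $K$ in its standard position, which is thin by Theorem \ref{thm:thin}. Different values of $N$ give different widths, and so different knots. Let $P$ be the thin sphere between $X_0$ and $Y_0$. Its width is $(a+p+q)N>nN$. Moving away from $P$, the thin spheres below it have widths $qN,\dots,2N,N$. Those above it have widths $pN,\dots,2N,N$, followed by $(p+1)N,\dots,nN$. Thus $w(P)=w_n$.

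Draw disjoint curves in $P$ around $\eta_j$ for $1\leq j\leq p$, and around $\eta_1\cup\dots\cup\eta_j$ for $2\leq j\leq p$. They can be chosen to miss the projection of the part of $K$ above $P$. The vertical annuli over them, capped off above $K$, are disjoint compressing disks. Below $P$, do the same with $\xi_1,\dots,\xi_q$. The two sets of curves are disjoint from each other. Any two curves partition the punctures differently, so no two disks are parallel. This proves (2), and shows that $r^+(P)\geq p$ and $r^-(P)\geq q$.

There are $q$ thin spheres below $P$, and if $p\geq1$ there are exactly $p$ potentially alternating spheres above it. In that case Theorem \ref{thm:bound} completes the proof of (1). If $p=0$, then $P$ can be taken as $F_e$, and Lemma \ref{lem:incompressible} applies.

For (3), let $p\geq1$. Consider the disks around $\eta_1,\dots,\eta_{p-1}$ and the disk around $\eta_1\cup\dots\cup\eta_p$. Their short balls are disjoint and contain the plats $Y_1,\dots,Y_{p-1}$ and $Y_0$ respectively, while $Y_p$ lies outside all of them. Suppose that one of these $p$ disks is reducible. Boundary compressing it into its short ball gives two compressing disks, which divide the part of $K$ in that ball into two nonempty pieces. Then $r^+(P)\geq p+1$, a contradiction. The same argument applies below $P$.
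\end{proof}

Taking $p=q=n$ gives the following.

\begin{corollary}
For every $n\geq1$, the bounds $2n-1$ and $4n-2$ of Corollary \ref{cor:bound} are attained by a thin sphere of a knot. The same sphere attains the bound $n$ of \cite[Corollary 6.8]{To} on both sides, with all $2n$ irreducible disks disjoint.
\end{corollary}

\section{Applications}

\begin{corollary}\label{cor:second}
There are knots in thin position for which a thin sphere of second lowest width is strongly compressible.
\end{corollary}

\begin{proof}
Take $n=p=q=1$ in Theorem \ref{thm:main}. The thick spheres have widths $2N$, $7N$, $7N$, $2N$ and the thin spheres have widths $N$, $6N$, $N$. The middle thin sphere $P$ has disjoint compressing disks, one above it around $\eta_1$ and one below it around $\xi_1$.
\end{proof}

This contradicts \cite[Corollary 5.5]{To}, which also appears in the abstract of the published paper. Since the two spheres of width $N$ are incompressible, it contradicts \cite[Theorem 5.7]{To} as well. The gap is in \cite[Corollary 5.3]{To}. A compressing disk $D$ determines a disk $D^{int}\subset P$ with the same boundary, namely the one on the side of $D$ that contains the critical point closest to $P$. Theorem 5.1 of \cite{To} says that $D_u^{int}$ and $D_l^{int}$ intersect whenever $D_u$ lies above $P$ and $D_l$ lies below. It is then concluded that, if their boundaries are disjoint, one contains the other. But two such disks may instead cover the sphere. That is what happens in Corollary \ref{cor:second}, where they are the complements of neighborhoods of $\eta_1$ and of $\xi_1$. The one-sided bound in \cite{To} does not depend on this step.

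We do not claim that every thin position of our knots carries the full family of disks in Theorem \ref{thm:main}. Compressibility itself, however, cannot be avoided.

\begin{theorem}
Let $K$ be as in Section \ref{sec:knots}, with $p\geq1$. Every thin position of $K$ has a compressible thin sphere of width $(a+p+q)N$.
\end{theorem}

\begin{proof}
Put $b=a+p+q$ and let $h$ be a thin position. By the proof of Theorem \ref{thm:thin}, $\rho=\lambda$ and $w(K,h)=W(\kappa)=W(\lambda)$. By the proof of Lemma \ref{lem:minimize}, $\omega(u,v)=0$ for distinct vertices $u$ and $v$, so each $\lambda_v$ is a single step. In $\lambda$, therefore, $f_i$ exceeds both $\nu_{i-1}$ and $\nu_i$. The proof of Lemma \ref{lem:words}(b) shows that inserting a backtrack into $\lambda$ strictly increases $W$, and so $\kappa=\lambda$.

The strands whose words contain the levels of both $X_0$ and $Y_0$ are those of types $e$, $x_j$ and $y_j$. Thus exactly $bN$ arcs of $K$ cross the slab between these levels. Equality in Lemma \ref{lem:words}(a) forces the only critical points in the slab to be the tips of the other arcs, with all the maxima below all the minima. So the slab contains a thin sphere $P$ of width $bN$.

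Suppose that $P$ is incompressible, so that $P-K$ is $\pi_1$-injective in $S^3-K$. By Lemma \ref{lem:samples}, each $M_v$ contains a copy of $\Sigma_v$ that $P$ does not cut. Surger $P$ along innermost disks with at most one puncture until it misses these copies. Then surger it until it also misses the meridian disks of the legs of the spines, extended vertically to the copies. Each surgery along an unpunctured disk produces an unpunctured sphere, which we discard. Every surgery preserves the $\pi_1$-injectivity of the remaining components $C$, and it preserves the sum $\sum(|C\cap K|-2)$.

The copies and the meridian disks cut $(S^3,K)$ into products $F_\tau\times I$ and balls containing at most one trivial arc. So each final component has two punctures or is parallel to some $F_\tau$ \cite[Proposition 3.1]{Wa}. Hence
\[
bN-2=\sum_{i=1}^{j}(Nm_{\tau_i}-2)
\]
for some edges $\tau_1,\dots,\tau_j$. It follows that $1\leq j\leq2b$ and that $N$ divides $2(j-1)$. Since $Q_0\geq b^2/2$, we have $N>4b$, and so $j=1$. Then $b$ is the weight of an edge. This is impossible, because $b>a$ and $a$ is the largest weight.
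\end{proof}

\end{document}
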